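\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{The Tracy--Widom law for sampling without replacement\\ under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each row of a $p\times n$ matrix, $p\asymp n$, be sampled without replacement from its own population of size $N$. Hu, Wang, Zhang and Zhou proved the Tracy--Widom law for the largest eigenvalue of the sample covariance matrix when $N=n$ and all population moments are bounded. We determine how many moments are needed. A bounded moment of order $\alpha$ suffices if $\alpha>12/5$ when $N=n$, if $\alpha>3$ when $N=O(n)$, and if $\alpha>4$ in general. Each statement fails at the critical exponent. These results follow from a theorem that allows the average kurtosis to grow like $n^{2/3-\eps}$ and applies to permuted matrices that are not centered. For the sample correlation matrix of i.i.d.\ data with finite variance and $\lim p/n<1$, we deduce that the Tracy--Widom law holds if and only if $s^3\P(|D_{11}|>s)\to0$, where $D_{11}$ is an entry of the data matrix.
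\end{abstract}

\section{Introduction}

Consider $p$ finite populations $(u_{i1},\dots,u_{iN})$, $1\le i\le p$, the $i$-th of which has mean zero and variance $t_i$. From each of them, independently, draw a uniform ordered sample of size $n\le N$ without replacement. Let the samples be the rows of $W$. We study the largest eigenvalue of
\[
S_n=n^{-1}WW^\top
\]
when $p$ and $n$ grow proportionally.

For Gaussian data with a general population covariance, the Tracy--Widom (TW) law is due to El Karoui \cite{EK} in the complex case and to Lee and Schnelli \cite{LS} in the real case. For i.i.d.\ entries it holds exactly when their tail is $o(s^{-4})$ \cite{LY,DY}. For sparse independent entries the edge moves by an amount proportional to the kurtosis divided by $n$ \cite{HLS}.

The results for dependent entries assume much more. Building on Bao's work on Spearman's matrix \cite{Bao}, Hu, Wang, Zhang and Zhou \cite{HWZZ} proved the TW law for $S_n$ when $N=n$, and for the associated correlation matrix when $n\le N$. They assume that all standardized moments are bounded. Chen and Lyu \cite{CL}, using the local laws of \cite{FMPW,MM}, recently treated general independent vectors whose quadratic forms concentrate at the optimal rate. That hypothesis also forces all moments of the coordinates to be bounded.

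Two examples show why weaker hypotheses are useful.
\begin{itemize}
\item[(I)] Parallel analysis (PA) \cite{BE} permutes each row of an observed data matrix. The populations are then the data themselves, which may be sparse or contain outliers. The limit law for permuted matrices without centering was left open in \cite{HWZZ}.
\item[(II)] Given the unordered entries of each row, the sample correlation matrix of i.i.d.\ data has the form $S_n$ with $N=n$. Its TW law was proved for subexponential entries in \cite{BPZ,PY}. For heavy tails, the works \cite{LPZZ,LLLXZ} found phase transitions in the location of the extreme eigenvalues, including one at tail index $3$. To our knowledge they do not address fluctuations on the scale $n^{-2/3}$.
\end{itemize}

We make three contributions. First, for $N=n$ we replace the moment assumptions by a bound on the average kurtosis, with the optimal exponent, and a condition on $2\times2$ principal submatrices. Second, for $n\le N$ we give a necessary and sufficient condition within a large class of populations, and we find the optimal moment exponents. Third, we apply these results to (I) and (II).

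Section \ref{s:main} states the main results and Section \ref{s:app} the applications. Section \ref{s:proofs} contains the proofs, and Section \ref{s:end} describes what remains open.

\section{Notations and statements of main results}\label{s:main}

\subsection{Basic notions}
Write $u_{ik}=\sqrt{t_i}\,v_{ik}$, so that $\sum_kv_{ik}=0$ and $N^{-1}\sum_kv_{ik}^2=1$. Put $T=\operatorname{diag}(t_i)$ and
\[
\mu_i=\frac1N\sum_kv_{ik}^4,\qquad \bar\mu=\frac1p\sum_i\mu_i .
\]
Following \cite{EK}, define $\xi\in(0,1/\max_i t_i)$, $E_+$ and $\gamma_0$ by
\[
\frac1n\sum_i\Big(\frac{t_i\xi}{1-t_i\xi}\Big)^2=1,\qquad
E_+=\frac1\xi+\frac1n\sum_i\frac{t_i}{1-t_i\xi},\qquad
\gamma_0^3=\frac1{\xi^3}+\frac1n\sum_i\frac{t_i^3}{(1-t_i\xi)^3}.
\]
For $T=I$ we have $1/\xi=1+\sqrt{p/n}$ and $E_+=(1+\sqrt{p/n})^2$. Let $\lambda_1$ denote the largest eigenvalue. We say that a matrix $M$ \emph{obeys the TW law} if
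\[
n^{2/3}\big(\lambda_1(M)-E_+\big)/\gamma_0\Rightarrow TW_1 .
\]

\subsection{Main results}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
(i) $p/n\to c_0\in(0,\infty)$. (ii) For some constant $c>0$ and all $i$, we have $c\le t_i\le1/c$ and $t_i\xi\le1-c$.
\end{assumption}

\begin{theorem}\label{t:perm}
Let $N=n$. Suppose that, for some fixed $\eps,\delta>0$,
\begin{equation}\label{kurt}
\bar\mu\le n^{2/3-\eps}
\end{equation}
and
\begin{equation}\label{pair}
\P\Big(\text{every $2\times2$ principal submatrix of $S_n$ has norm at most }\xi^{-1}-\delta\Big)\to1 .
\end{equation}
Then $S_n$ obeys the TW law. So does $S_n+aa^\top$, for every deterministic $a\in\mathbb R^p$ with
\begin{equation}\label{mean}
\max_i|a_i|\le n^{-1/3},\qquad \sum_i\frac{a_i^2}{1-t_i\xi}\le E_+-\delta .
\end{equation}
\end{theorem}

Single rows are unrestricted here. A row may, for instance, carry almost all of its variance in one entry. Condition \eqref{pair} is often automatic.

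\begin{lemma}\label{l:pair}
Let $N=n$. Condition \eqref{pair} holds for some $\delta>0$ in each of these cases:
(a) $\bar\mu=o(\sqrt n)$; (b) $\max|v_{ik}|\le n^{1/2-\eps}$; (c) $T=I$ and $c_0>1$.
\end{lemma}

For general $N$, the sampling fraction enters the criterion.

\begin{theorem}\label{t:samp}
Let $n\le N$. Assume \eqref{kurt}, and assume that for some fixed $q>4$,
\begin{equation}\label{H}
\max_i\frac1N\sum_k|v_{ik}|^q\le n^{q/2-2-\eps}.
\end{equation}
Then $S_n$ obeys the TW law if and only if $(1-n/N)\,\bar\mu=o(n^{1/3})$.
\end{theorem}

Condition \eqref{H} holds with a large $q$ whenever $\max|v_{ik}|\le n^{1/2-\eps}$.

\begin{theorem}\label{t:mom}
Suppose that $\max_iN^{-1}\sum_k|v_{ik}|^\alpha$ is bounded. Then $S_n$ obeys the TW law in each of the cases
\[
\text{(a) } N=n,\ \alpha>\tfrac{12}5;\qquad \text{(b) } N=O(n),\ \alpha>3;\qquad \text{(c) } N\ge n,\ \alpha>4 .
\]
The three statements are false for $\alpha=12/5$, $3$ and $4$, respectively. Theorem \ref{t:perm} is false if \eqref{kurt} is replaced by $\bar\mu=O(n^{2/3})$.
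\end{theorem}

The exponent $2/3$ has a simple explanation. Fluctuations of the row norms move the edge by about $(1-n/N)\bar\mu/n$. When $N=n$ this effect disappears, and the next one has size $(\bar\mu/n)^2$. A related cancellation for the moments of heavy-tailed correlation matrices appears in \cite{HY}.

\section{Applications}\label{s:app}

\subsection{High-dimensional PA}
Let $D$ be a $p\times n$ data matrix whose rows have empirical means $a_i$ and empirical variances $t_i$. Let $D_\pi$ be obtained by permuting the entries of each row independently. Then
\[
n^{-1}D_\pi D_\pi^\top=S_n+aa^\top,
\]
where $S_n$ is built from the centered rows. Theorem \ref{t:perm} therefore gives the TW law for the uncentered matrix, which answers the question of \cite[Section 5]{HWZZ} under \eqref{mean}. Some restriction on the means is unavoidable, since the largest eigenvalue is at least $\|a\|^2$.

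The theorem also covers sparse data. A binary row with $k\le n/2$ ones has $\mu_i\asymp n/k$. By Lemma \ref{l:pair}(b), the TW law holds for standardized binary data if every row has between $n^{1/3+\eps}$ and $n/2$ ones.

\subsection{Sample correlation matrices}
Let the $D_{ij}$ be i.i.d., with a fixed law of mean $0$ and variance $1$. Let $P_n$ be the Pearson correlation matrix of the rows of $D$, and take $T=I$.

\begin{theorem}\label{t:cor}
(a) $P_n$ obeys the TW law if
\begin{equation}\label{tail}
\lim_{s\to\infty}s^3\,\P(|D_{11}|>s)=0,
\end{equation}
or if $c_0>1$ and $\E|D_{11}|^\alpha<\infty$ for some $\alpha>8/3$. In both cases the permutation distribution of the normalized largest eigenvalue, given $D$, converges to $TW_1$ in probability.

(b) If $c_0<1$, then \eqref{tail} is also necessary.
\end{theorem}

The obstruction in (b) is a column with two large entries; such outliers are studied in \cite{LLLXZ}, and we include a short proof for completeness. It also shows that \eqref{pair} cannot be omitted from Theorem \ref{t:perm}.

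\section{Technical proofs}\label{s:proofs}

\subsection{Proof strategy}
Quadratic forms in our rows need not concentrate at the rate required in \cite{HWZZ,CL}. We condition on the heaviest rows and add the others one at a time. At each step we move the spectral parameter so that the resolvent is nearly a martingale. This gives a local law at one point, which is all we need. The argument is a discrete form of the method of characteristics \cite{SW,HK}, and is related to the moving barriers of \cite{BSS}.

We then replace the rows by Gaussian ones, as in the Green function comparison of \cite{EYY,PY,Bao}. One error term is too large in absolute value. Lemma \ref{l:cross} uses the martingale again to show that its expectation is small.

\subsection{Notations}
We write $A\lesssim B$ if $|A|\le CB$. An event holds with high probability (w.h.p.) if its complement has probability $O(n^{-L})$ for every $L$. We write $A\prec B$ if $|A|\le n^{s}B$ w.h.p.\ for every $s>0$. All our variables have polynomially bounded moments, so these bounds pass to expectations.

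We use the following consequence of Rosenthal's inequality in Hilbert space \cite[Theorem 4.1]{Pin}. Let $\zeta_i$ be at most $n^C$ martingale differences in a Euclidean space. If $|\zeta_i|\prec R$ and $\E_{i-1}|\zeta_i|^2\prec V_i$, with deterministic $R,V_i\ge n^{-C}$, then
\begin{equation}\label{ros}
\Big|\sum_i\zeta_i\Big|\prec R+\Big(\sum_i V_i\Big)^{1/2}.
\end{equation}

Let $d=n-1$, $e=n^{-1/2}(1,\dots,1)^\top$ and $\Pi=I-ee^\top$. The $e_j$ are the coordinate vectors, and $h\cdot h'=\sum_jh_jh'_j$ without conjugation. In Sections \ref{s:ld}--\ref{s:mean}, vectors $h\in\mathbb C^n$ satisfy $h\cdot e=0$, $n\times n$ matrices satisfy $A=\Pi A\Pi$, and inverses are taken on $e^\perp$. Put $\av A=\Tr A/d$ and $A^\circ=A-\av A\Pi$. The diagonal of $A^\circ$ is that of $A$ minus its average. Besides the operator norm $\|A\|$, we use
\[
|A|_\infty=\max_{j,l}|A_{jl}|,\qquad |A|_o=\frac{\|A\|_\HS}n,\qquad |A|_d=\Big(\frac1n\sum_j|A_{jj}|^2\Big)^{1/2},\qquad |A|_*=|A|_o+|A|_d .
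\]

A \emph{permutation row} $x$ is a uniform permutation of a fixed real unit vector orthogonal to $e$. We write $\kappa=\sum_jx_j^4\ge1/n$ and $b=\max_j|x_j|\le\kappa^{1/4}$. Note that $\E xx^\top=\Pi/d$. For $N=n$ the rows of $W/\sqrt n$ are $\sqrt{t_i}\,x_i$, where the $x_i$ are independent permutation rows with $\kappa_i=\mu_i/n$. Thus $S_n$ has the same nonzero eigenvalues as
\[
\cS=\sum_it_ix_ix_i^\top .
\]
Finally, $g,g_1,g_2,\dots$ are independent $N(0,\Pi/d)$ vectors.

\subsection{Large deviation estimates}\label{s:ld}
Fix $k$ and matrices $A_1,\dots,A_k$. For a partition $\pi$ of $\{1,\dots,2k\}$, let $\operatorname{val}(\pi)$ be the average of $\prod_a(A_a)_{j_{2a-1}j_{2a}}$ over all index vectors $j$ that are constant on the blocks of $\pi$. Call $\pi$ \emph{proper} if it has no singleton.

\begin{lemma}\label{l:mom}
Let $x$ be a permutation row. The difference $\mathfrak D=\E\prod_ax^\top A_ax-\E\prod_ag^\top A_ag$ satisfies $|\mathfrak D|\lesssim\kappa\max_{\pi\text{ proper}}|\operatorname{val}(\pi)|$. In particular,
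\begin{align}
|\mathfrak D|&\lesssim\kappa\,|A_1|_*|A_2|_*\prod_{a\ge3}|A_a|_\infty,\label{m1}\\
|\mathfrak D|&\lesssim\kappa\,\frac{\|h\|\|h'\|}n\prod_{a\ge2}|A_a|_\infty\qquad\text{if }A_1=hh'^\top.\label{m2}
\end{align}
For symmetric traceless $A,A'$,
\begin{equation}\label{m3}
\E[x^\top Ax\;x^\top A'x]=(2+O(\kappa))\frac{\Tr AA'}{d^2}+O(\kappa)\,\frac1n\sum_jA_{jj}A'_{jj},
\end{equation}
where the two $O(\kappa)$ terms depend only on the law of $x$. Finally,
\begin{equation}\label{m4}
x^\top Ax\prec|A|_\infty,\qquad x^\top A^\circ x\prec b^{1/3}|A|_\infty+|A|_o,\qquad h\cdot x\prec b\max_j|h_j|+\frac{\|h\|}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathrm M$ be the M\"obius function of the partition lattice. Put $P_r=\sum_jx_j^r$ and $P_\pi=\prod_{B\in\pi}P_{|B|}$. Applying M\"obius inversion twice gives
\[
\E\prod_ax^\top A_ax=\sum_\pi c_\pi\operatorname{val}(\pi),\qquad
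c_\pi=n^{|\pi|}\sum_{\pi'\le\pi}\frac{\mathrm M(\pi',\pi)}{n(n-1)\cdots(n-|\pi'|+1)}\sum_{\pi''\ge\pi'}\mathrm M(\pi',\pi'')P_{\pi''}.
\]
If $\pi$ is not proper, then $\operatorname{val}(\pi)=0$ because the $A_a$ annihilate $e$, and $P_\pi=0$ because $P_1=0$. For proper $\pi$ we have $|P_\pi|\le b^{2k-2|\pi|}$. Moreover $P_\pi=1$ for a pairing, and $|P_\pi|\le\kappa$ otherwise, since $P_3^2\le\kappa$. Using $nb^2\ge1$ and $n\kappa\ge1$, we obtain for proper $\pi$
\[
c_\pi=\mathbf 1(\pi\text{ is a pairing})+O(\kappa),\qquad |c_\pi|\lesssim\prod_{B\in\pi}b^{|B|-2}.
\]
By Wick's formula, $g$ has the same expansion with coefficients $(n/d)^k\mathbf 1(\pi\text{ is a pairing})$. This proves the bound on $\mathfrak D$. Cauchy--Schwarz gives \eqref{m1} and \eqref{m2}, and the case $k=2$ gives \eqref{m3}.

For \eqref{m4} we expand high even moments. The first bound is immediate. For the third, a block $B$ contributes at most $(b\max|h_j|)^{|B|-2}\|h\|^2/n$.

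For the second, assume $\Tr A=0$, and view blocks as vertices and matrices as edges. A component in which all degrees equal two is a cycle. It vanishes if it has length one, and is at most $|A|_o^l$ if it has length $l\ge2$. In the other components, average out the vertices of degree two. A path of length $l$ then contributes at most $|A|_\infty$ if $l=1$, and at most $|A|_\infty^2|A|_o^{l-2}$ if $l\ge2$. A vertex of degree $r\ge3$ carries the factor $b^{r-2}\le b^{r/3}$, so each path receives a factor $b^{2/3}$. Hence every edge costs at most $b^{1/3}|A|_\infty+|A|_o$.
\end{proof}

The Gaussian expectations are bounded below by H\"older's inequality and the standard estimates $\|h\cdot g\|_{L^r}\lesssim\|h\|/\sqrt n$ and $\|g^\top A^\circ g\|_{L^r}\lesssim|A|_o$.

\begin{proof}[Proof of Lemma \ref{l:pair}]
Since $\xi^{-1}-\max t_i$ is bounded below, in cases (a) and (b) it suffices to show that $\max_{i\ne j}|x_i\cdot x_j|\to0$ in probability. In case (b) this follows from \eqref{m4}. In case (a), Lemma \ref{l:mom} with $A_1=A_2=A_3=x_jx_j^\top$ gives $\E(x_i\cdot x_j)^6\lesssim n^{-3}+\kappa_i\kappa_j/n$. The sum over all pairs is $O((1+\bar\mu^2)/n)=o(1)$. In case (c), the submatrices have norm at most $2<1+\sqrt{c_0}$.
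\end{proof}

\subsection{Local law}
After decreasing $\eps$, we may assume that $\eps<1/100$ and $\sum_i\kappa_i\le n^{2/3-3\eps}$. Order the rows so that $\kappa_1\ge\kappa_2\ge\cdots$. Fix $\theta>0$ sufficiently small in terms of $\eps$, and set
\begin{gather*}
K=\lfloor n^{2/3-2\eps}\rfloor,\qquad \nu=n^{-1/3-\eps},\qquad w=n^{-1/3+\theta},\qquad \omega=-\xi+(1+\ii)w,\\
\varphi_k=\frac{t_k}{1+t_k\omega},\qquad z_k=-\frac1\omega+\frac1d\sum_{i\le k}\varphi_i,\qquad \eta_k=\Im z_k .
\end{gather*}
Taylor expansion at $-\xi$ gives
\begin{equation}\label{zp}
z_p=E_++2\ii\gamma_0^3w^2+o(w^2).
\end{equation}
The ordering gives, for $k>K$,
\begin{equation}\label{env}
\kappa_k\le2n^{-\eps}\min(1,K/k).
\end{equation}

We need a slightly more flexible setting. The parameters $\xi,E_+,\gamma_0$ stay fixed. The weights may be any $p\asymp n$ numbers in $[c,(1-c)/\xi]$ for which \eqref{zp} holds. This allows us to delete one or two rows. The first $K'\le K$ rows are deterministic unit vectors in $e^\perp$, which we call \emph{frozen}. Their Gram matrix $\Gamma=(\sqrt{t_it_j}\,x_i\cdot x_j)_{i,j\le K'}$ and its off-diagonal part $O$ satisfy
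\begin{equation}\label{frozen}
\|\Gamma\|\le\xi^{-1}-c,\qquad \|O\|_\HS^2\le n^{\eps}K^2/n .
\end{equation}
The remaining rows are independent permutation rows satisfying \eqref{env}. Define
\[
\cS_k=\sum_{i\le k}t_ix_ix_i^\top,\qquad G_k=(\cS_k-z_k)^{-1},\qquad \Psi_k^2=\frac w{n\eta_k},\qquad \sigma_k^2=\Psi_k^2+\kappa_k\nu .
\]
Since $\eta_{k-1}-\eta_k=w|\varphi_k|^2/d$, we have $\Psi_k^2\asymp(p-k+nw)^{-1}$. Hence
\[
n^{-1/2}\lesssim\Psi_k\lesssim n^{-3\theta/2}w .
\]
For sums over $K'<i\le k$, this and \eqref{env} give
\begin{equation}\label{sums}
\begin{gathered}
\sum\Psi_i^2\prec1,\qquad \sum\Psi_i^{2+s}\lesssim\Psi_k^s\ \ (s\ge1),\qquad \sum\kappa_i\lesssim n\nu,\qquad \sum\kappa_i\Psi_i\lesssim\sqrt n\,\nu,\\
\sum\kappa_i\Psi_i^2\lesssim n^{-\eps}\nu,\qquad \sum\sqrt{\kappa_i}\,\Psi_i^2\prec\sqrt\nu,\qquad \sum\sigma_i\Psi_i^2\prec\Psi_k+\nu .
\end{gathered}
\end{equation}
We also have $\nu\le n^{-2\theta}w$, $\ w\sqrt\nu\le n^{-1/2}$ and $n^\theta\nu^{3/2}\le n^{-1/2}$.

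\begin{proposition}\label{p:ll}
There is a constant $C_0$ such that, w.h.p., for all $K'\le k\le p$:
\begin{itemize}
\item[(L1)] $|G_k-G_{K'}|_\infty\le n^{-\eps/4}$;
\item[(L2)] $\max_j\Im(G_k)_{jj}\le C_0w$;
\item[(L3)] $|\av{G_k}-\omega|\le n^\theta/(n\eta_k)$;
\item[(L4)] $|G_k^\circ|_d^2\le\nu$;
\item[(L5)] $\eta_k|(G_k^2)^\circ|_d\le n^\theta\Psi_k$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: initial values.} We have $z_{K'}=\xi^{-1}+o(1)$ and $\eta_{K'}\asymp w$. By \eqref{frozen}, $\|G_{K'}\|\lesssim1$. Hence $\Im(G_{K'})_{jj}\le(C_0-1)w$ for a suitable $C_0$. Both $G_{K'}$ and $G_{K'}^2$ differ from multiples of $\Pi$ by bounded matrices of rank at most $K$. Therefore
\[
|G_{K'}^\circ|_d^2\lesssim K/n\le n^{-\eps}\nu,\qquad \eta_{K'}|(G_{K'}^2)^\circ|_d\lesssim n^{-1/2}.
\]
Let $\chi(s)=(s-z_{K'})^{-1}+z_{K'}^{-1}$, so that $\av{G_{K'}}=-z_{K'}^{-1}+\Tr\chi(\Gamma)/d$. As $O$ has zero diagonal, the second-order resolvent expansion gives $\Tr\chi(\Gamma)=\sum_{i\le K'}\chi(t_i)+O(\|O\|_\HS^2)$. Moreover,
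\[
\chi(t_i)=-\omega^2\varphi_i+O(K/n),\qquad -z_{K'}^{-1}=\omega+\frac{\omega^2}d\sum_{i\le K'}\varphi_i+O(K^2/n^2).
\]
Thus $|\av{G_{K'}}-\omega|\lesssim n^\eps K^2/n^2\lesssim1/(n\eta_{K'})$.

\emph{Step 2: adding one row.} Let $\tau$ be the first $k$ at which one of (L1)--(L5) fails. We multiply the $k$-th increment of every process by $\mathbf 1(\tau\ge k)$, which depends only on earlier rows. It suffices to improve (L1)--(L5) w.h.p.\ for the stopped processes at each fixed $k$; a union bound then finishes the proof.

Work on $\{\tau\ge k\}$. We drop the index $k$, and write $\E$ for expectation over $x=x_k$. Put
\begin{gather*}
H=(\cS_{k-1}-z_k)^{-1},\qquad m=\av H,\qquad Z=x^\top H^\circ x,\qquad y=Hx,\\
f=\frac t{1+t(m+Z)},\qquad f_0=\frac t{1+tm}.
\end{gather*}
Then $G_k=H-fyy^\top$ and $G_{k-1}=H(1+\varphi H/d)^{-1}$, where $\|H\|/d\lesssim1/(n\eta)=\Psi^2/w=o(1)$. The Ward identity $H^*H=\Im H/\eta$ and (L1)--(L5) give
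\begin{equation}\label{apr}
\begin{gathered}
|H|_\infty\lesssim1,\quad |\Im H|_\infty\lesssim w,\quad \|He_j\|^2\lesssim n\Psi^2,\quad |H|_o\lesssim\Psi,\quad \eta|H^2|_\infty\lesssim w,\\
|H-G_{k-1}|_\infty\lesssim\Psi^2,\quad \eta|H^2-G_{k-1}^2|_\infty\lesssim\Psi^2,\quad |H^\circ|_*^2\lesssim\nu,\\
|\varphi-f_0|\lesssim|m-\omega|\lesssim n^\theta\Psi^2/w\lesssim n^{-2\theta}w .
\end{gathered}
\end{equation}
By Lemma \ref{l:mom} and $b\lesssim n^{-\eps/4}$,
\[
Z\prec n^{-\eps/12},\qquad \E|Z|^2\lesssim\sigma^2,\qquad x^\top\Im H\,x\prec w,\qquad \|y\|^2\prec n\Psi^2 .
\]
So w.h.p.\ $f$ is bounded and $f=f_0-f_0^2Z+O(|Z|^2)$, and $\Im f\prec w$. The exceptional event is harmless, since $f=t(1-tx^\top G_kx)=O(n)$ always.

For vectors $h,h'$ determined by the earlier rows, \eqref{m2} yields
\[
\big|\E(h\cdot x)(h'\cdot x)Z\big|\lesssim\frac{\|h\|\|h'\|}n\Big(\frac{\|H\|}n+\kappa\Big),\qquad \E|h\cdot x|^2|Z|^2\lesssim\frac{\|h\|^2}n(\Psi^2+\kappa).
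\]
Consequently,
\begin{equation}\label{drift}
\E f\,(h\cdot x)(h'\cdot x)-f_0\frac{h\cdot h'}d\prec\frac{\|h\|\|h'\|}n\Big(\frac{\Psi^2}w+\kappa\Big).
\end{equation}
Finally,
\begin{equation}\label{inc}
G_k-G_{k-1}=\varphi H^2/d-fyy^\top+R,\qquad |R|_\infty\lesssim\Psi^4/w,
\end{equation}
where $R$ depends only on the earlier rows.

\emph{Step 3: (L1), (L2) and (L4).} By \eqref{apr} and \eqref{drift}, each entry of \eqref{inc} has conditional mean $O_\prec(\Psi^2(n^\theta\Psi^2/w+\kappa))$. By \eqref{sums}, these means add up to $O_\prec(n^{-2\theta}w)$. For the martingale parts, Lemma \ref{l:mom} gives
\begin{align*}
y_j&\prec b+\Psi,&\E|y_j|^2|y_l|^2&\lesssim\Psi^4+\kappa\Psi^2,\\
\Im y_j&\prec bw+\Psi,&\E|y_j|^2|\Im y_j|^2&\lesssim\Psi^4+\kappa\Psi^2w^2 .
\end{align*}
We apply \eqref{ros} three times.
\begin{itemize}
\item The martingale of an entry is $O_\prec(n^{-\eps/2})$. This improves (L1).
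\item We have $\Im(fy_j^2)\prec|y_j||\Im y_j|+w|y_j|^2\prec n^{-\theta}w$, and the conditional variances add up to $O_\prec(\Psi_k^2+\nu w^2)$. So the martingale of $\Im G_{jj}$ is $O_\prec(n^{-\theta}w)$. This improves (L2).
\item In the norm $|\cdot|_d$, we have $|fyy^\top|_d\prec\|y\|/\sqrt n\prec\Psi$, and the variances add up to $O_\prec(\Psi_k^2+n^{-\eps}\nu)$. So $|G_k^\circ|_d^2\prec n^{-\eps}\nu$. This improves (L4).
\end{itemize}

\emph{Step 4: (L3).} We use the following Gronwall inequality. Suppose that, in a normed space,
\[
X_k=(1+\beta_k)X_{k-1}+\zeta_k+r_k,\qquad |\beta_k|\le(1+Cn^{-2\theta})\Big(\frac{\eta_{k-1}}{\eta_k}-1\Big).
\]
Then $\prod_{i<l\le k}(1+|\beta_l|)\lesssim\eta_i/\eta_k$ and $\sum|\beta_l|\lesssim\log n$. Put $M_k=\sum_{i\le k}\zeta_i$. Solving the recursion for $X_k-M_k$ gives
\begin{equation}\label{gron}
\eta_k|X_k|\lesssim\eta_{K'}|X_{K'}|+\log n\,\max_{i\le k}\eta_i|M_i|+\sum_{i\le k}\eta_i|r_i| .
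\end{equation}
Both $f_0\varphi\av{H^2}/d$ and $f_0^2\av{H^2}/d$ are admissible values of $\beta_k$. Indeed, $|\av{H^2}|\le\Im m/\eta$, and $\Im m=w(1+O(n^{-2\theta}))$ by \eqref{apr}.

Take $X_k=\av{G_k}-\omega$ and $Z'=x^\top(H^2)^\circ x$. Since $y\cdot y=\av{H^2}+Z'\prec w/\eta$,
\[
\E f\,y\cdot y=f_0\av{H^2}-f_0^2\,\E ZZ'+O_\prec(w\sigma^2/\eta).
\]
By \eqref{m3}, (L4) and (L5), $\eta|\E ZZ'|\lesssim\Psi^2+n^\theta\kappa\sqrt\nu\,\Psi$. Also $\varphi-f_0=f_0\varphi(X_{k-1}+O(\Psi^2))$. So the normalized trace of \eqref{inc} is a recursion of the above form, with $\beta_k=f_0\varphi\av{H^2}/d$, martingale differences $\zeta_k$, and
\[
n\eta|r_k|\prec\Psi^2+n^\theta\kappa\sqrt\nu\,\Psi+w\sigma^2 .
\]
By \eqref{sums}, the right side has sum $O_\prec(1)$. Next, $n\eta|\zeta_k|\prec w$. By \eqref{m3},
\[
(n\eta)^2\,\E|\zeta_k|^2\prec\eta^2\,\E|Z'|^2+w^2\sigma^2\lesssim\Psi^2+\kappa w^2,
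\]
which also has sum $O_\prec(1)$. As $\eta_i$ decreases, \eqref{ros} gives $n\eta_i|M_i|\prec1$. Now \eqref{gron} gives $X_k\prec1/(n\eta_k)$, which improves (L3).

\emph{Step 5: (L5).} Let $X_k$ be the diagonal of $(G_k^2)^\circ$, with the norm $|\cdot|_d$. Put $y'=H^2x$, $\Theta=\eta f^2\,y\cdot y$ and $\Theta_0=\eta f_0^2\av{H^2}$. Then
\[
\eta(G_k^2-G_{k-1}^2)_{jj}=2\eta\varphi(H^3)_{jj}/d-2\eta fy_jy_j'+\Theta y_j^2+O(\Psi^4/w),
\]
where the last term depends only on the earlier rows.

First replace $f,\Theta$ by $f_0,\Theta_0$. The conditional mean becomes
\[
2\eta(\varphi-f_0)(H^3)_{jj}/d+\eta\beta_k(H^2)_{jj},\qquad \beta_k=f_0^2\av{H^2}/d .
\]
The first term is $O(n^\theta\Psi^4/w)$. After centering, the second is $\eta\beta_k(X_{k-1})_j+O(\Psi^4)$.

To bound the replacement error, test it against a diagonal matrix $\Lambda$ with $|\Lambda|_d=1$. We have
\[
\frac\eta n\sum_j\Lambda_{jj}y_jy_j'=x^\top Ax,\quad A=\frac\eta nH\Lambda H^2;\qquad
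\frac1n\sum_j\Lambda_{jj}y_j^2=x^\top A'x,\quad A'=\frac1nH\Lambda H .
\]
Since $\|H\Lambda\|_\HS\lesssim n\Psi$, we get $|A|_o+|A'|_o\lesssim\Psi^3/w$. The kernels $\eta|H_{lj}||(H^2)_{jl}|/n$ and $|H_{lj}|^2/n$ have row and column sums $O(\Psi^2)$. So the Schur test gives $|A|_d+|A'|_d\lesssim\Psi^2$. As in Step 4, $\E|\Theta-\Theta_0|^2\prec\Psi^2+\kappa w^2$. Also $\E(f-f_0)\prec\sigma^2$. By \eqref{m3} and Cauchy--Schwarz,
\begin{align*}
\E(f-f_0)\,x^\top Ax&\prec\sigma^2\Psi^2+\sigma\big(\Psi^3/w+\sqrt\kappa\,\Psi^2\big),\\
\E(\Theta-\Theta_0)\,x^\top A'x&\prec\big(\Psi+\sqrt\kappa\,w\big)\Psi^2 .
\end{align*}
By \eqref{sums}, all these errors together give $\sum_{i\le k}\eta_i|r_i|\prec\Psi_k$.

For the martingale, $\Theta\prec w$ and $\eta y_j'\prec bw+\Psi\lesssim w$. Hence $\eta|\zeta_k|\prec w\Psi$. By \eqref{m2}, $\eta^2\E|\zeta_k|^2\prec\Psi^4+\kappa\Psi^2w^2$. Thus $\eta_i|M_i|\prec\Psi_i$, and \eqref{gron} gives $\eta_k|X_k|\prec\Psi_k$. This improves (L5).
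\end{proof}

\subsection{Edge universality}
Put $\psi=n^{-1/3}$. We write $A\preceq B$ if $A\prec n^{C\theta}B$ for an absolute constant $C$. Fix $E$ with $|E-E_+|\le w^2$, and set
\[
\eta=n^{-2/3-5\theta},\qquad \ell=n^{-2/3-\theta},\qquad z=E+\ii\eta .
\]
For a matrix $\cS=\cS_p$ as in Proposition \ref{p:ll}, let $G=(\cS-z)^{-1}$. For real $\lambda$ we have $|z_p-\lambda|\lesssim n^{7\theta}|z-\lambda|$. The spectral theorem therefore gives
\[
\|Ge_j\|\lesssim n^{7\theta}\|G_pe_j\|,\qquad |G-G_p|_\infty\lesssim n^{7\theta}\max_j\Im(G_p)_{jj}.
\]
It follows that
\begin{equation}\label{atz}
|G-G_p|_\infty+|\Im G|_\infty+|\av G+\xi|+\max_j\frac{\|Ge_j\|}{\sqrt n}\preceq\psi,
\end{equation}
and that $|G|_\infty\lesssim1$ and $|G^\circ|_*^2\lesssim\nu$ w.h.p.

Our observable is
\[
Y(\cS)=\sum_\lambda\arg(z-\lambda)-d\eta\xi,
\]
where $\lambda$ runs over the eigenvalues of $\cS$ on $e^\perp$. Let $h(\lambda)=\arg(z-\lambda)-\eta\Re(z_p-\lambda)^{-1}$. By (L3), $\sum h(\lambda)=Y+O(n^{-4\theta})$ w.h.p. Put
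\[
r(\lambda)=\frac\eta\ell\,\frac{w^4}{|z_p-\lambda|^2}.
\]
If $|\lambda-E|\ge\ell$, then $h(\lambda)=\pi\mathbf 1(\lambda>E)+O(r(\lambda))$. Otherwise $h(\lambda)$ is within $O(r(\lambda))$ of $[0,\pi]$. Both claims follow by expanding the arctangent, separately for $|\lambda-E|\le Cw^2$ and $|\lambda-E|>Cw^2$. By (L3), $\sum r(\lambda)\lesssim nw^3\eta/\ell=n^{-\theta}$.

Fix a smooth $F:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We have shown that, w.h.p.,
\begin{equation}\label{count}
\mathbf 1(\lambda_1(\cS)\le E-\ell)\le F(Y)\le\mathbf 1(\lambda_1(\cS)\le E+\ell).
\end{equation}
Adding a row changes $Y$ in a simple way:
\begin{equation}\label{add}
Y(\cS+txx^\top)=Y(\cS)+\arg(1+tx^\top Gx).
\end{equation}

The next lemma concerns a quantity whose obvious bound is only $\psi\sqrt\nu$.

\begin{lemma}\label{l:cross}
In the setting of Proposition \ref{p:ll}, the variable $\mathcal C=n^{-1}\sum_j\Re G^\circ_{jj}\,\Im G^\circ_{jj}$ satisfies $\E F'(Y)\mathcal C\preceq\psi^2$.
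\end{lemma}

\begin{proof}
Let $I_j=\Im G^\circ_{jj}$. Then $I_j\preceq\psi$ and $\sum_jI_j=0$. We may therefore change $(\Re G^\circ_{jj})_j$ by a constant vector, or by a vector $r$ with $\E n^{-1}\sum_j|r_j|\preceq\psi$. By \eqref{atz} we may replace $G$ by $G_p$. The diagonal of $G_{K'}$ is constant up to an error of mean size $O(K/n)$. By \eqref{inc},
\[
(G_k-G_{k-1})_{jj}=-\varphi_k(y_j^2-\E_{k-1}y_j^2)+(\varphi_k-f)y_j^2+O(\Psi_k^4/w).
\]
Since $\|y\|^2\prec n\Psi_k^2$, the last two terms have total expected mean size
\[
O_\prec\Big(\sum_k\Psi_k^2\big(\sigma_k+n^\theta\Psi_k^2/w\big)\Big)\preceq\psi .
\]
Put $\zeta_{kj}=\mathbf 1(\tau\ge k)\Re\varphi_k(y_j^2-\E_{k-1}y_j^2)$. By \eqref{sums}, it now suffices to prove for each $k>K'$ that
\begin{equation}\label{goal}
\frac1n\sum_j\E\,\zeta_{kj}F'(Y)I_j\preceq\Psi_k^2(\psi^2+\kappa_k\psi).
\end{equation}

Let $\tilde G,\tilde Y,\tilde I_j$ be the quantities with the row $x=x_k$ deleted. They are independent of $x$, and $\tilde G$ satisfies \eqref{atz}. Put
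\[
u=\tilde Gx,\qquad \tilde Z=x^\top\tilde G^\circ x,\qquad \tilde f=t_k/(1+t_kx^\top\tilde Gx).
\]
By \eqref{m4}, w.h.p.\ $\tilde Z=o(1)$ and $\tilde f$ is bounded. Moreover $\Im\tilde f$, $\Im u_j$ and $\|u\|/\sqrt n$ are all $\preceq\psi$. By \eqref{add}, $Y-\tilde Y\preceq\psi$. Since $G=\tilde G-\tilde fuu^\top$,
\[
F'(Y)I_j-F'(\tilde Y)\big(\tilde I_j-\Im(\tilde fu_j^2)\big)\preceq\psi^2 .
\]
This error is acceptable in \eqref{goal}, because $n^{-1}\sum_j|\zeta_{kj}|\prec\Psi_k^2$. The term with $\tilde I_j$ vanishes on averaging over $x$.

For the remaining term, $\tilde f-t_k/(1-t_k\xi)\preceq\psi+|\tilde Z|$. Hence
\[
\Im(\tilde fu_j^2)-\frac{2t_k}{1-t_k\xi}\Re u_j\,\Im u_j\preceq\psi\big(|u_j|^2+|\tilde Z|^2+\psi^2\big).
\]
Apply \eqref{m2} with $A_1=hh^\top$ or $hh^*$, where $h=He_j$. On $\{\tau\ge k\}$, averaging over $x$ gives
\[
\E_x\,y_j^2\,\Re u_j\Im u_j\preceq\Psi_k^2(\psi^2+\kappa_k\psi),\qquad
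\E_x|y_j|^2\big(|u_j|^2+|\tilde Z|^2\big)\preceq\Psi_k^2(\psi^2+\kappa_k).
\]
The first bound uses that $\Re(\tilde Ge_j)\Im(\tilde Ge_j)^\top$ has entries $\preceq\psi$. The same bounds hold with $\E_xy_j^2=O(\Psi_k^2)$ in place of $y_j^2$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{l:heavy}
Under \eqref{kurt} and \eqref{pair}, the rows $x_1,\dots,x_K$ satisfy \eqref{frozen}, with $c=\delta/2$, with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We have $\E\|O\|_\HS^2\lesssim K^2/n$, so the second bound follows from Markov's inequality.

Let $Q$ be the off-diagonal part of $O^2$, and let $J=\sum_l\sum_{i\ne j}O_{il}^2O_{jl}^2$. Independence and $\E x_ix_i^\top=\Pi/d$ give
\[
\E J\lesssim K^3/n^2\to0,\qquad \E\|Q\|_\HS^2\lesssim K^3/n^2+K^4/n^3\to0 .
\]
Write $O=O'+O''$, where $O'$ keeps the entries of modulus greater than $\delta/4$. When $J$ is small, $O'$ has at most one nonzero entry in each row. Then $\Gamma-O''$ is a direct sum of principal submatrices of $S_n$ of size at most two, and \eqref{pair} bounds its norm. Furthermore,
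\[
O''^2=Q+\operatorname{diag}\Big(\sum_lO_{il}''^2\Big)-O'O''-O''O' .
\]
Here $\|O''O'\|_\HS^2\le J$ and $(\sum_lO_{il}''^2)^2\le(\delta/4)^2\sum_lO_{il}''^2+J$. Hence $\|O''\|\le\delta/4+o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:perm} for $S_n$]
Let
\[
\cS^{[i]}=\sum_{k\le i}t_kx_kx_k^\top+\sum_{k>i}t_kg_kg_k^\top .
\]
Let $\Omega_i$ be the event that the first $\min(i,K)$ rows satisfy \eqref{frozen}. These events decrease, $\Omega_0$ is certain, and $\P(\Omega_p)\to1$ by Lemma \ref{l:heavy}.

Given its unordered entries, $g_k/\|g_k\|$ is a permutation row with $\kappa\prec1/n$. Its weight is $t_k\|g_k\|^2$, and these new weights change $z_p$ by $O_\prec(1/n)$. So Proposition \ref{p:ll} applies conditionally to all the matrices below.

Fix $i$ and work on $\Omega_{i-1}$. Let $G,Y$ refer to $\cS^{[i]}$ with row $i$ deleted. Put
\[
x=x_i,\quad t=t_i,\quad \kappa=\kappa_i,\quad m=\av G,\quad Z=x^\top G^\circ x=Z_1+\ii Z_2 .
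\]
By (L1), \eqref{m4} and \eqref{atz}, w.h.p.
\[
x^\top Gx=-x^\top(\xi^{-1}-\cS_{K'})^{-1}x+o(1)=O(1),\qquad Z_2\preceq\psi .
\]
On $\Omega_i$, the real part of $1+tx^\top Gx$ is w.h.p.\ bounded below by a positive constant. For $i>K$ this holds because $Z=o(1)$ by \eqref{m4}. For $i\le K$ it holds because $\cS_{K'}+txx^\top\le\xi^{-1}-c$, which implies $tx^\top(\xi^{-1}-\cS_{K'})^{-1}x\le1-c\xi$.

In view of \eqref{add}, we expand
\[
\Phi(s_1,s_2)=F\big(Y+\arg(1+t(s_1+\ii s_2))\big)
\]
to third order at $(\Re m,\Im m)$. Call the Taylor polynomial $\mathcal P(Z_1,Z_2)$. The derivatives of $\Phi$ are bounded on the relevant segment. Since $\Phi(s_1,0)$ is constant, the pure $s_1$-derivatives are $O(|s_2|)\preceq\psi$. The coefficient of $Z_1Z_2$ equals $-F'(Y)t^2/(1-t\xi)^2$, up to an error $\preceq\psi$.

On $\Omega_i$ the remainder is $\preceq\psi|Z|^3$. By \eqref{m1}, $\E_x|Z|^2\preceq\psi^2+\kappa\nu$ and $\E_x|Z|^4\preceq\psi^4+\kappa\nu$. So the expected remainder is
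\[
\preceq\psi^4+\psi^2\sqrt{\kappa\nu}+\kappa\nu\psi .
\]
As $\mathcal P$ is w.h.p.\ bounded, extending its expectation from $\Omega_i$ to $\Omega_{i-1}$ costs $O(\P(\Omega_{i-1}\setminus\Omega_i)+n^{-2})$.

The same expansion for $g=g_i$ has remainder $\preceq\psi^4$. Its argument is $g^\top G^\circ g+m(\|g\|^2-1)$. The variable $\|g\|^2-1\prec n^{-1/2}$ is centered and uncorrelated with $g^\top G^\circ g$. Omitting it changes $\E_g\mathcal P$ by $\preceq\psi/n+\psi^2n^{-1/2}\lesssim n^{-7/6}$.

It remains to compare $\E\mathcal P$ at $x^\top G^\circ x$ and at $g^\top G^\circ g$.
\begin{itemize}
\item The constant terms agree, and the linear terms have mean zero.
\item Each cubic monomial contains $Z_2$ or has a coefficient $\preceq\psi$. By \eqref{m1}, the difference is $\preceq\kappa\nu\psi$.
\item For quadratic monomials we use \eqref{m3}. The trace terms give a difference $\preceq\kappa\psi^2$. The diagonal terms of $Z_1^2$ and $Z_2^2$ give $\preceq\kappa\nu\psi$ and $\preceq\kappa\psi^2$. The diagonal term of $Z_1Z_2$ is a deterministic $O(\kappa)$ multiple of $F'(Y)\mathcal C$, up to an error $\preceq\kappa\psi^2$. Lemma \ref{l:cross} bounds its expectation by $\preceq\kappa\psi^2$.
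\end{itemize}
Summing over $i$ and using $\nu\le\psi$, we obtain
\begin{align*}
\big|\E\mathbf 1_{\Omega_p}F(Y(\cS^{[p]}))-\E F(Y(\cS^{[0]}))\big|
&\lesssim\P(\Omega_p^c)+n^{C\theta}\sum_i\big(\kappa_i\psi^2+\psi^2\sqrt{\kappa_i\nu}+n^{-7/6}\big)\\
&\lesssim\P(\Omega_p^c)+n^{C\theta-2\eps}\to0 .
\end{align*}

The nonzero eigenvalues of $\cS^{[0]}$ are those of $d^{-1}T^{1/2}\mathcal X\mathcal X^\top T^{1/2}$, where $\mathcal X$ is a $p\times d$ standard Gaussian matrix. Under Assumption \ref{ass}, its largest eigenvalue has the $TW_1$ limit, with $E_+$ and $\gamma_0$ computed with $d$ in place of $n$ \cite[Theorem 2.4]{LS}. This changes them by $O(1/n)$. Taking $E=E_++s\gamma_0n^{-2/3}$ in \eqref{count} completes the proof.
\end{proof}

\subsection{Nonzero row means}\label{s:mean}

\begin{proof}[Proof of Theorem \ref{t:perm} for $S_n+aa^\top$]
Condition on the first $K$ rows, assuming \eqref{frozen}. Put
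\[
u_k=\sum_{i\le k}a_i\sqrt{t_i}\,x_i,\qquad q_k=u_k^\top G_ku_k-\sum_{i\le k}a_i^2 .
\]
Then $\Im q_k=\eta_k\|G_ku_k\|^2\ge0$. Also $q_p=q(z_p)$, where $q(z)=z\,a^\top(S_n-z)^{-1}a$. Since $\sum_{i\le K}a_i^2\le Kn^{-2/3}=o(1)$, we have $q_K=o(1)$ and $\Im q_K\lesssim w$.

Stop the process at $\tau$, or when $\Im q_k$ first exceeds $n^\theta w$. We use the notation of Step 2 above, with $h=Hu_{k-1}$ and $\hat a=a_k/\sqrt{t_k}$. Before stopping, $\|h\|^2\lesssim n^{1+\theta}\Psi^2$, and the rank-one update gives
\[
q_k-q_{k-1}=\varphi\,h\cdot h/d-f\,(h\cdot x-\hat a)^2+O(n^\theta\Psi^4/w).
\]
By \eqref{drift} and Cauchy--Schwarz, the conditional mean of this increment is
\[
-\hat a^2\,\E f+O_\prec\Big(n^\theta\Psi^2\big(n^\theta\Psi^2/w+\kappa\big)+n^{\theta/2}|a_k|\Psi\sigma\Big).
\]
We have $\|a\|\lesssim1$ and $\sum\Psi_k^2\sigma_k^2\lesssim\Psi_p^2+\nu^2$. So the errors add up to $O_\prec(n^{-\theta}w)$. Moreover $\E f=t_k/(1-t_k\xi)+o(1)$ and $\E|\Im f|\lesssim w$.

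The stopped value of $\Im q_k$ therefore has expectation $O(w)$. By Markov's inequality, the process is stopped with probability $o(1)$. By \eqref{m2}, $\E|h\cdot x|^4\lesssim\kappa\|h\|^4/n$. Hence the martingale part has variance at most a constant times
\[
n^{2\theta}\sum_k\kappa_kn\Psi_k^4+\sum_ka_k^4\lesssim n^{2\theta}\nu/w+o(1)=o(1).
\]
Thus, with probability $1-o(1)$,
\[
q(z_p)=-\sum_i\frac{a_i^2}{1-t_i\xi}+o(1),\qquad \Im q(z_p)\le n^\theta w .
\]

Let $E'=\lambda_1(S_n)+\ell$. By the first part of the theorem, $|E'-z_p|\lesssim w^2$ with probability $1-o(1)$. The spectral theorem then gives $|q(E')-q(z_p)|\lesssim n^{3\theta}\Im q(z_p)=o(1)$. By \eqref{mean},
\[
a^\top(E'-S_n)^{-1}a=-q(E')/E'<1 .
\]
Hence $\lambda_1(S_n)\le\lambda_1(S_n+aa^\top)<\lambda_1(S_n)+\ell$.
\end{proof}

Theorem \ref{t:perm} holds for every sequence of populations satisfying its hypotheses. By a subsequence argument, it also applies conditionally to random populations that satisfy them with probability $1-o(1)$.

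\subsection{Proof of Theorem \ref{t:samp}}
Let $\eps'=\eps/(2q)$, and call $v_{ik}$ \emph{large} if $|v_{ik}|>n^{1/2-\eps'}$. By \eqref{H}, for $0\le r\le4$,
\[
N^{-1}\sum_k|v_{ik}|^r\mathbf 1(v_{ik}\text{ is large})\le n^{r/2-2-\eps/2}.
\]
The case $r=0$ shows that, with probability $1-o(1)$, no large value is sampled. So we may replace the large values by zero. This changes the first, second and fourth population moments by $o(n^{-3/2})$, $o(n^{-1})$ and $o(1)$.

Let $a_i$ and $\hat t_i$ be the mean and variance of the $i$-th sample, and let $t_i(1+r_i)$ be its second moment. Bernstein's inequality holds for sampling without replacement \cite[Theorem 4]{Hoe}. It gives
\[
a_i\prec n^{-1/2},\qquad r_i\prec n^{-\eps'},\qquad \hat t_i=t_i(1+r_i)+O_\prec(1/n).
\]
Given the unordered samples, $S_n=\hat S+aa^\top$, where $\hat S$ is a model with $N=n$ and variances $\hat T=\operatorname{diag}(\hat t_i)$. We check the hypotheses of Theorem \ref{t:perm} for it.

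Since $\|\hat T-T\|\to0$, Assumption \ref{ass} persists, and $\xi,\gamma_0$ change by $o(1)$. Markov's inequality gives \eqref{kurt} with $\eps/2$, and Lemma \ref{l:pair}(b) gives \eqref{pair}. The $a_i$ are independent, with $\E a_i^2\le(t_i+o(1))/n$. So $\sum a_i^2/(1-t_i\xi)\le E_+-1/\xi+o_P(1)$, which gives \eqref{mean}. Therefore
\begin{equation}\label{condTW}
n^{2/3}\big(\lambda_1(S_n)-E_+(\hat T)\big)/\gamma_0\Rightarrow TW_1 .
\end{equation}

It remains to compare $E_+(\hat T)$ with $E_+$. The $r_i$ are independent, with $\E r_i=o(1/n)$. The variance formula for a sample mean gives
\[
s^2:=\frac1p\sum_i\E r_i^2=\Big(1-\frac nN\Big)\frac{\bar\mu}n+O(1/n)\lesssim n^{-1/3-\eps}.
\]
In particular, $s/\sqrt n$ and $s^4$ are $o(n^{-2/3})$.

Now $E_+$ is the nondegenerate minimum of the convex function $u\mapsto1/u+n^{-1}\sum t_i/(1-t_iu)$, attained at $\xi$. Replace $T$ by $\hat T$ and expand in the $r_i$. The linear terms are $O_P(s/\sqrt n+1/n)$, and $p^{-1}\sum r_i^2=s^2+O_P(s/\sqrt n)$. The derivative at $\xi$ therefore changes by $O_P(s^2+s/\sqrt n+1/n)$. The square of this is $o_P(n^{-2/3})$, so the motion of the minimizer is negligible. Since $t\mapsto t/(1-t\xi)$ is uniformly convex, we obtain
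\[
cs^2-o_P(n^{-2/3})\le E_+(\hat T)-E_+\le Cs^2+o_P(n^{-2/3}).
\]
By \eqref{condTW}, $S_n$ obeys the TW law exactly when $s^2=o(n^{-2/3})$. \qed

\subsection{Proof of Theorem \ref{t:mom}}
\emph{Sufficiency.} In (a) and (b) we may assume $\alpha\le4$. Then $\max|v_{ik}|\lesssim n^{1/\alpha}$, which gives \eqref{H}, and $\bar\mu\lesssim n^{4/\alpha-1}$. This exponent is below $2/3$ for $\alpha>12/5$, and below $1/3$ for $\alpha>3$. In (c), take $q=\alpha$. Theorem \ref{t:samp} applies in all three cases.

\emph{Failure at $\alpha=3$ and $\alpha=4$.} Take $T=I$. Let each population have two entries $\pm A$, and let the others be $\pm r$ in equal numbers, with $r$ chosen to make the variance one.

For $N=2n$ and $A=n^{1/3}$, the third moment is bounded and $\bar\mu\asymp n^{1/3}$. The TW law fails by Theorem \ref{t:samp}.

For $N=2n^2$ and $A=L\sqrt n$, the fourth moment is bounded. With probability bounded below, some entry $\pm A$ is sampled, and then $\lambda_1(S_n)\ge L^2$. The TW law fails if $L>1+\sqrt{c_0}$.

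\emph{Failure at $\alpha=12/5$.} We use the square Gaussian case of \cite[Theorem 2.1]{ZP}. Let $R$ be a deterministic $d\times d$ matrix, let $X$ have i.i.d.\ $N(0,\varsigma^2/d)$ entries with $\varsigma\asymp1$, and put
\[
\lambda_*^{1/2}=\min_{\zeta>\|R\|}\Big(\zeta+\frac{\varsigma^2\zeta}d\Tr(\zeta^2-RR^\top)^{-1}\Big).
\]
If the minimizer stays bounded away from $\|R\|$, then $d^{2/3}(\|R+X\|^2-\lambda_*)$ converges to $TW_1$ after a positive rescaling.

Take $p=d$, $b=n^{-1/12}$ and $\varsigma^2=1-b^2$. Let the rows of $W/\sqrt n$ be
\[
y_i=b\,\Pi e_{J_i}+\varsigma g_i,
\]
where the $J_i$ are independent and uniform on $\{1,\dots,n\}$. Given the unordered entries, this is our model with $N=n$ and $t_i=\|y_i\|^2$. The $t_i-1$ are independent, have mean $O(1/n)$, and are $O_\prec(n^{-1/2})$. So $E_+=4+O_\prec(1/n)$. Since $(b\sqrt n)^{12/5}=n$, w.h.p.\ the moments of order $12/5$ are uniformly bounded and $\bar\mu\asymp n^{2/3}$. Condition \eqref{pair} holds by Lemma \ref{l:pair}(b).

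On $e^\perp$ the matrix has the form $R+X$, with $R^\top R=b^2\,\Pi\operatorname{diag}(N_j)\Pi$ and $N_j=\#\{i:J_i=j\}$. Put $M_k=b^{-2k}d^{-1}\Tr(R^\top R)^k$. With probability $1-o(1)$, $\max N_j\le\log n$. Also $M_1=1-1/n$, and $(M_2,M_3,M_4)$ equals the Poisson moments $(2,5,15)$ up to $O_P(n^{-1/2})$. The function to be minimized is
\[
\zeta+\varsigma^2\sum_{k\ge0}M_kb^{2k}\zeta^{-2k-1}.
\]
If the $M_k$ were the Catalan numbers $1,1,2,5,14,\dots$, the sum would be the Cauchy transform $u$ of a semicircle law, with $\zeta=1/u+b^2u$. The function would then be $u+1/u$, with minimum $2$ at $\zeta=1+b^2$. Near $\zeta=1$, the actual function exceeds this one by $b^8\zeta^{-9}+o_P(b^8)$. Hence
\[
\lambda_*=4+4n^{-2/3}+o_P(n^{-2/3}).
\]
So $n^{2/3}(\lambda_1(S_n)-E_+)$ has a TW limit with a nonzero shift. If the TW law held for all deterministic populations with these bounds, it would hold for this mixture of them. This proves the two remaining assertions. \qed

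\subsection{Proof of Theorem \ref{t:cor}}
(a) Let $x_i$ be the centered and normalized rows of $D$. Given the unordered entries of each row, they are independent permutation rows. Clip the entries at a large constant, which can only decrease the sample variance, and apply Hoeffding's inequality. This shows that all sample variances exceed $1/2$ w.h.p. On that event,
\[
\kappa_i\le64\sum_j\min(1,D_{ij}^4/n^2).
\]
The expectation of each summand is $o(n^{-3/2})$ under \eqref{tail}, and $O(n^{-\alpha/2})$ under a moment of order $\alpha\le4$. So $\bar\mu=o_P(\sqrt n)$ or $\bar\mu=O_P(n^{2-\alpha/2})$, respectively. Both conclusions follow from Theorem \ref{t:perm} and Lemma \ref{l:pair}(a), (c).

(b) Suppose that \eqref{tail} fails. Fix a large $L$ and a small $\beta>0$. Call an entry \emph{large} if its modulus exceeds $L\sqrt n$. Along a subsequence of $n$, this has probability at least $cn^{-3/2}$; by finite variance the probability is $o(1/n)$. So, with probability bounded below, some column has two large entries among the first $\lfloor\beta p\rfloor$ rows.

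Choose the first such column and the first two such rows. Given this choice, the other entries of the two rows have second moments at most $2$. With conditional probability at least $1/2$, their squares add up to at most $8n$. The correlation of the two rows then has modulus $1-O(1/L)$. For large $L$ it follows that
\[
\cS\ge\cS'+\vartheta uu^\top
\]
with a constant $\vartheta>1+\sqrt{c_0}$. Here $\cS'$ is formed from the rows after the first $\lfloor\beta p\rfloor$, and $u\perp e$ is a unit vector independent of $\cS'$.

Let $E_0=(1+\sqrt{c_0})^2$, fix $E>E_0$, and put $\chi(\lambda)=1/(E-\min(\lambda,E_0))$. If $\lambda_1(\cS)<E$, then
\[
\vartheta\,u^\top\chi(\cS')u\le\vartheta\,u^\top(E-\cS')^{-1}u<1 .
\]
By permutation invariance, $\E[u^\top\chi(\cS')u\mid u]=\E\av{\Pi\chi(\cS')\Pi}$. The Marchenko--Pastur law holds for correlation matrices with finite variance \cite{Jiang}. So the limit of this mean is arbitrarily close to $1/(1+\sqrt{c_0})>1/\vartheta$ when $\beta$ and $E-E_0$ are small. As $\chi$ is bounded, $u^\top\chi(\cS')u$ exceeds $1/\vartheta$ with probability bounded below. Hence $\limsup\P(\lambda_1(P_n)\ge E)>0$, and the TW law fails. \qed

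\section{Conclusion and discussion}\label{s:end}
We have found the exact moment exponents for the TW law under sampling without replacement, and the exact tail condition for sample correlation matrices with finite variance and $c_0<1$.

One gap remains for $N=n$. We expect that, under \eqref{pair}, the TW law holds if and only if $\bar\mu=o(n^{2/3})$. We have not proved this. Sufficiency is established for $\bar\mu\le n^{2/3-\eps}$, and failure at $\bar\mu\asymp n^{2/3}$ is shown by an example. Closing the gap by our method would require evaluating the terms of size $\kappa_i\psi^2$ in the comparison, which we only bound. We have also not shown that the exponent $8/3$ in Theorem \ref{t:cor} is optimal for $c_0>1$, or that \eqref{tail} is necessary for $c_0=1$.

\end{document}
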